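\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bL}{\mathbb{L}}\newcommand{\bS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}\newcommand{\sF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}\newcommand{\ol}{\overline}
\newcommand{\Chow}{\mathbf{Chow}}\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Ind}{Ind}
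\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Motivic local constants and the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the local constants of Langlands and Deligne to invertible Chow
motives, for all Artin representations of local fields of curves over an
arbitrary perfect field of positive characteristic. The induction formula and
the product formula become isomorphisms of motives. They contain the
Gauss--Jacobi and Davenport--Hasse relations, and no restriction is placed on
wild ramification. As an application, we prove the Tate conjecture in every
codimension for all powers of generic Artin--Schreier curves in odd
characteristic.
\end{abstract}

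\subjclass[2020]{14C15 (Primary) 11L05, 11S40, 14C25 (Secondary)}
\keywords{Gauss sums, local constants, Chow motives, Tate conjecture}
\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and $C$ a smooth
projective geometrically connected curve of genus $g$ over $k$. Let $V$ be an
Artin representation of the absolute Galois group of $k(C)$, with coefficients
in $\Lambda=\ol\Q$. When $k=\F_q$, the functional equation of $L(V,s)$ involves
a constant $\e(C,V)$, and a non-zero rational $1$-form $\omega$ determines
local constants $\e(V_x,\omega)$ (see section \ref{s2}). They obey two laws.

\begin{itemize}
\item The product formula:
\begin{equation}\label{PF}
\e(C,V)=q^{(1-g)\rk V}\prod_{x\in|C|}\e(V_x,\omega).
\end{equation}
\item The induction formula: for a finite separable extension $L/K$ of local
fields and a virtual representation $W$ of $G_L$ of rank zero,
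\begin{equation}\label{IF}
\e(\Ind_{L/K}W,\omega)=\e(W,\omega).
\end{equation}
\end{itemize}

The expression of a Jacobi sum by Gauss sums is \eqref{PF} for a tame character
on $\PP^1$. The two Davenport--Hasse formulas are \eqref{IF} for a tame
character, with $L/K$ unramified or of Kummer type. Otsubo and Yamazaki
\cite{OY} lifted these relations to Chow motives, guided by the expectation
that multiplicative relations among Weil numbers come from isomorphisms of
invertible motives. Here we lift \eqref{PF} and \eqref{IF} for all Artin
representations, and we do so over every perfect field.

We need some notation. Let $\Chow(k)$ be the category of Chow motives over $k$
with coefficients in $\Lambda$, and $\bL$ the Lefschetz motive. The pair $(C,V)$
has motives $h^i(C,V)$ of ranks $b_i$, for $i=0,1,2$. Their alternating
determinant is an invertible motive $\sE(C,V)$. Over $\ol\F_p$, the motive $h^1$
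of a supersingular elliptic curve is $\bS\oplus\bS$ with
$\bS^{\ot2}\simeq\bL$. Each non-trivial tame character $\chi$ has a Gauss sum
motive $g(\chi)$, and we put
\[
\gamma(\chi)=g(\chi)\ot\bS^{-1},\qquad \gamma(1)=\Lambda .
\]
For a representation $W$ of an inertia group, put
$\gamma(W)=\bigotimes_\chi\gamma(\chi)^{\ot m_\chi}$, where $m_\chi$ is the
multiplicity of the tame character $\chi$ in $W$. (See section \ref{s4}.) The
first main result computes the determinant geometrically.

\begin{thm}\label{thm1}
If $k$ is algebraically closed, there is an isomorphism in $\Chow(k)$
\[
\sE(C,V)\simeq \bS^{\ot(b_1-b_0-b_2)}\ot\bigotimes_{x\in C(k)}\gamma(V_x).
\]
\end{thm}

Thus the determinant comes from $\ol\F_p$, however many moduli $(C,V)$ has.

For the second main result, a \emph{local field over $k$} means the fraction
field $K$ of the henselization of a smooth curve over $k$ at a closed point. An
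Artin representation $V$ of $G_K$, a non-zero $\omega\in\Omega^1_{K/k}$ and an
invertible motive $M$ can all be spread out over a scheme of finite type over
$\F_p$. At a closed point $s$ of that scheme we then have a classical constant
$\e(V_s,\omega_s)$ and a Frobenius trace $\langle M\rangle_s$ (see section
\ref{s6}).

\begin{thm}\label{thm2}
For each such triple $(K,V,\omega)$ there is an invertible object
$\sE(V,\omega)$ of $\Chow(k)$, unique up to isomorphism, with the following
two properties.
\begin{itemize}
\item[(a)] Write $K\ot_k\ol k=\prod_iK_i$. Let $V_i$ be the restriction of $V$
to $G_{K_i}$, and $a(V_i)$ its Artin conductor. Then
\[
\sE(V,\omega)_{\ol k}\simeq
\bigotimes_i\bigl(\bS^{\ot(a(V_i)+2v(\omega)\rk V)}\ot\gamma(V_i)\bigr).
\]
\item[(b)] We have $\langle\sE(V,\omega)\rangle_s=\e(V_s,\omega_s)$ for almost
all $s$.
\end{itemize}
These motives satisfy the following relations in $\Chow(k)$.
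\begin{enumerate}
\item[(i)] $\sE(V\oplus V',\omega)\simeq\sE(V,\omega)\ot\sE(V',\omega)$.
\item[(ii)] $\sE(\Ind_{L/K}W,\omega)\simeq\sE(W,\omega)$ if $L/K$ is finite
separable and $W$ is virtual of rank zero.
\item[(iii)] For every global triple $(C,V,\omega)$,
\[
\sE(C,V)\simeq\bL^{\ot(1-g)\rk V}\ot\bigotimes_{x\in|C|}\sE(V_x,\omega).
\]
\end{enumerate}
\end{thm}

These isomorphisms are algebraic cycles, and they give cases of the Tate
conjecture in unbounded dimension. Let $\kappa\supset\F_q$ be a finite field,
and $C$ a curve of genus $g$ over $\kappa$ as above. Let $D$ be an effective
divisor on $C$ with $\deg D\ge2g+3$ and with multiplicities prime to $p$. Let
$F$ be the function field of the affine space $H^0(C,\sO(D))$, and $f\in F(C)$
the generic section. Write $X$ for the smooth projective curve over $F$ given by
\[
y^q-y=f .
\]

\begin{thm}\label{thm3}
Let $p$ be odd. Suppose that $g\le1$ or, more generally, that the Tate
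conjecture holds over finite extensions of $\kappa$ for products of copies of
$C$ and of a supersingular elliptic curve.
\begin{enumerate}
\item[(i)] For every $r\ge1$ and $\ell\ne p$, the $\ell$-adic Tate conjecture
holds in every codimension for $X^r$ and $\Jac(X)^r$, over every finite
extension of $F$.
\item[(ii)] If the support of $D$ has at least two geometric points, then some
of these Tate classes are not polynomials in divisor classes.
\end{enumerate}
\end{thm}

The Tate conjecture for abelian varieties over finite fields has been announced
in \cite{OA}. It removes the hypothesis on $C$ in Theorem \ref{thm3}. It also
implies Theorems \ref{thm1} and \ref{thm2} when $k$ is algebraic over $\F_p$.
Our proofs of the three theorems do not use it. Their new content lies over
fields of positive transcendence degree, where the Tate conjecture for abelian
varieties is open; see \cite{Z} for divisors and \cite{BJ} for fourfolds.

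The method has several sources. The use of symmetric powers to compute the
determinant in rank one is Deligne's \cite{D2}. Schoen \cite{Sch} used the same
geometry to construct algebraic cycles for cyclic covers of complex curves. The
$\ell$-adic local constants over a perfect field and their product formula are
due to Yasuda \cite{Y} and Guignard \cite{G}; see also \cite{T}. Recovering a
local constant from the Katz--Gabber extension is an idea of Laumon \cite{L}.
The monodromy argument in section \ref{s7} is the fourth moment method of
Larsen and Katz \cite{K2}. For rank one motives of abelian type in general, see
\cite{KO}.

We end this introduction with the expectation of \cite{OY} mentioned above.
Granting \cite{OA}, we show that over any finitely generated field of
characteristic $p$, a tensor product of our motives is determined by its Galois
character (Corollary \ref{cor-inj}). We do not prove this for arbitrary
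invertible motives, nor the product formula for coefficients with infinite
monodromy.

Section \ref{s2} recalls the classical constants, and section \ref{s3} collects
the facts on motives that we use. The motives $\sE(C,V)$, $g(\chi)$ and $\bS$
are defined in section \ref{s4}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}
are proved in sections \ref{s5}, \ref{s6} and \ref{s7}. Section \ref{s8}
returns to Weil numbers.

\section{Gauss sums and local constants}\label{s2}

Fix a non-trivial character $\psi\colon\F_p\to\Lambda^*$, a prime $\ell\ne p$
and an embedding $\Lambda\subset\ol\Q_\ell$. For a function $f$, let
$\sL_\psi(f)$ be the associated Artin--Schreier sheaf. Frobenius always means
geometric Frobenius, which corresponds to uniformizers in class field theory.

For $(C,V)$ over $\F_q$, let $j\colon U\to C$ be a dense open subset on which
$V$ is unramified, and put
\[
\e(C,V)=\prod_{i=0}^2
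\det\bigl(-\mathrm{Fr}\mid H^i(C_{\ol\F_q},j_*V)\bigr)^{(-1)^{i+1}}.
\]
For a local field with residue field $\F_q$, let $\e(V,\omega)$ be the local
constant of \cite{D1}. It is taken with respect to the additive character
$y\mapsto\psi(\Tr_{\F_q/\F_p}\res(y\omega))$ and the measure giving volume one
to the ring of integers. For a tame character it is essentially a Gauss sum.

We use the following facts from \cite{D1}; see also \cite[\S3]{L}. The formulas
\eqref{PF} and \eqref{IF} hold. The constant $\e(V,\omega)$ is multiplicative
in $V$, and equals $1$ if $V$ is unramified and $v(\omega)=0$. For $a\ne0$,
\begin{equation}\label{scale}
\e(V,a\omega)=(\det V)(a)\,q^{v(a)\rk V}\e(V,\omega).
\end{equation}

\begin{lem}\label{KG}
There is $c\in\F_p(t)^*$ with the following property. For every $q$ and every
Artin representation $W$ of $\pi_1(\mathbb{G}_{m,\F_q})$ which is tame at
$\infty$,
\[
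\e(\PP^1,W\ot\sL_\psi(t))=\e(W_0,dt)\,(\det W_\infty)(c).
\]
\end{lem}

\begin{proof}
Let $\alpha$ be the local character of $\sL_\psi(t)$ at $\infty$. It has Swan
conductor one. The twisting formula of Deligne--Henniart \cite[\S4]{DH} gives,
for tame $W_\infty$,
\[
\e(W_\infty\ot\alpha,dt)=(\det W_\infty)(c)\,\e(\alpha,dt)^{\rk W},
\]
where $c$ is any element such that $\alpha(1+y)=\psi(\Tr\res(c^{-1}y\,dt))$
whenever $v_\infty(y)\ge1$. Since $\alpha$ and $dt$ come from $\F_p$, one
$c\in\F_p(t)^*$ works for all $q$. The sheaf $\sL_\psi(t)$ has no cohomology,
so \eqref{PF} gives $\e(\alpha,dt)=q^{-1}$. Its local character at $0$ is
trivial. Now apply \eqref{PF} to $W\ot\sL_\psi(t)$.
\end{proof}

\section{Preliminaries on motives}\label{s3}

\subsection{Chow motives}

We use the contravariant convention, which is dual to that of \cite{OY}. For an
abelian variety $A$, we have $h(A)=\bigoplus_i\Sym^ih^1(A)$, with top term
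$\bL^{\ot\dim A}$, and $h^1$ is an additive functor on the isogeny category
\cite{Ku}.

Let $M$ be a direct factor of $h^1(A)$ whose realization has dimension $n$. By
finite-dimensionality \cite{Ki}, \cite[\S9]{AK}, we have $\Sym^{n+1}M=0$, and
$\det M:=\Sym^nM$ is invertible. For an Artin motive or a Tate twist of one, we
write $\det$ for the top exterior power. In both cases $\det$ takes direct sums
to tensor products.

\subsection{Voevodsky motives}

For a variety $a\colon Y\to\operatorname{Spec}k$, let $\DM(Y)$ be the category
of constructible Beilinson motives with coefficients in $\Lambda$ \cite{CD}.
Put $M_c(Y,N)=a_!N$ and $M_c(Y)=M_c(Y,\Lambda)$. The category $\Chow(k)$ is a
full tensor subcategory of $\DM(k)$, with $h(Y)=M_c(Y)$ and
$\bL=\Lambda(-1)[-2]$.

We use the localization triangle, the K\"unneth formula and the projection
formula. Passing to an affine bundle of rank $r$ tensors $M_c$ with
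$\bL^{\ot r}$, and a finite universal homeomorphism does not change $M_c$. If
$\pi\colon Y\to Y/G$ is the quotient by a finite group, then
$(\pi_*\Lambda)^G=\Lambda$. All of this is in \cite{CD}.

A torsor $\pi\colon Y'\to Y$ under a finite group $G$ and a representation $V$
of $G$ define an \emph{Artin sheaf} $(\pi_*\Lambda\ot V)^G$ in $\DM(Y)$. This
construction commutes with pull-backs and tensor products. A \emph{character
sheaf} on a connected commutative algebraic group $H$ is the rank one Artin
sheaf defined by a separable isogeny $H'\to H$, with $H'$ connected, and a
character of its kernel.

\begin{lem}\label{vanish}
Let $k$ be algebraically closed, and $\sL$ a non-trivial character sheaf on $H$.
\begin{enumerate}
\item[(i)] If $H$ is $\Ga$, $\Gm$ or an abelian variety, then $M_c(H,\sL)=0$.
\item[(ii)] Let $H$ be $\Ga$ or $\Gm$, and $Y\to Y/H$ an $H$-torsor. If the
pull-back of an Artin sheaf $N$ by the action $H\times Y\to Y$ is
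$\sL\boxtimes N$, then $M_c(Y,N)=0$.
\item[(iii)] Let $E\to Y$ be a vector bundle of rank $r$ with a linear form
$\lambda$. Let $Y_0\subset Y$ be the locus over which $\lambda$ is zero. For an
Artin sheaf $N$ on $Y$,
\[
M_c(E,N\ot\sL_\psi(\lambda))\simeq M_c(Y_0,N)\ot\bL^{\ot r}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to show that $M_c(H)\to M_c(H')$ is an isomorphism, since its
image is the part fixed by the kernel of the isogeny. For abelian varieties,
this follows from the description of $h(A)$ above. In the other cases the
isogeny extends to a finite map $\PP^1\to\PP^1$ which is bijective on the
boundaries, and we use localization.

(ii) The torsor is Zariski locally trivial. Stratify $Y/H$ and apply (i) and
the K\"unneth formula.

(iii) Locally on $Y\setminus Y_0$, the form $\lambda$ is one of the coordinates
of $E$. Hence this part contributes nothing, by (i).
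\end{proof}

\subsection{Invertible objects}

\begin{lem}\label{artin}
If $M\in\Chow(k)$ and $M_{\ol k}\simeq\Lambda$, then $M$ is the Artin motive of
a character of $G_k$ of finite order.
\end{lem}

\begin{proof}
The group $G_k$ acts on the line $\Hom(\Lambda,M_{\ol k})$ through a finite
quotient. After twisting $M$ by an Artin motive, we may assume that it acts
trivially. An isomorphism $\Lambda\to M_{\ol k}$ and its inverse are then
invariant. They descend to $k$, because Chow groups with rational coefficients
satisfy Galois descent.
\end{proof}

\section{Determinant and Gauss sum motives}\label{s4}

\subsection{Determinant motives}

Let $V$ factor through the group $G$ of a Galois cover $C'\to C$ of smooth
projective curves. A $G$-invariant zero-cycle of non-zero degree gives a
$G$-stable decomposition $h(C')=h^0(C')\oplus h^1(C')\oplus h^2(C')$. Put
\[
h^i(C,V)=(h^i(C')\ot V)^G,\qquad
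\sE(C,V)=\bigotimes_{i=0}^2\bigl(\det h^i(C,V)\bigr)^{\ot(-1)^{i+1}}.
\]
Here $h^0(C')$ is an Artin motive, $h^2(C')=h^0(C')\ot\bL$, and $h^1(C')$ is
the $h^1$ of the Jacobian. So the isomorphism classes do not depend on the
choices.

The motive $\sE(C,V)$ is multiplicative in $V$. By Frobenius reciprocity,
\begin{equation}\label{glob-ind}
\sE(C,\Ind W)\simeq\sE(C_1,W)
\end{equation}
for a finite separable map $C_1\to C$, and the ranks $b_i$ on the two sides
agree. The realization of $h^i(C,V)$ is $H^i(C_{\ol k},j_*V)$. Hence, if
$k=\F_q$, the alternating trace of Frobenius on $\sE(C,V)$ is $\e(C,V)$.

Suppose that $k=\ol k$. Let $\chi$ be a non-trivial character, and $U$ the
largest open subset on which it is unramified. The $\chi$-parts of $h^0(C')$,
$h^2(C')$ and the fibres over $C\setminus U$ vanish. Therefore
\begin{equation}\label{clean}
M_c(U,\chi)\simeq h^1(C,\chi).
\end{equation}

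\subsection{Gauss sum motives}

Let $k=\ol k$. The tame inertia group of any local field over $k$ is
canonically $\varprojlim_{p\nmid d}\mu_d$. For a character $\chi$ of this group
of finite order, let $\sL_\chi$ be the Kummer sheaf on $\Gm$ with monodromy
$\chi$ at $0$. For $\chi\ne1$, put
\[
g(\chi)=M_c(\Gm,\sL_\chi(t)\ot\sL_\psi(t)).
\]
By \eqref{clean}, this is a rank one factor of $h^1$ of a curve $y^p-y=x^d$. It
is a Gauss sum motive in the sense of \cite[\S4]{OY}.

Let $E_0$ be a supersingular elliptic curve over $\ol\F_p$. Since
$\End(E_0)\ot\Lambda\simeq M_2(\Lambda)$, we have
$h^1(E_0)\simeq\bS\oplus\bS$ for an invertible $\bS$. Taking determinants gives
$\bS^{\ot2}\simeq\bL$.

\begin{lem}\label{ss}
Let $N$ be a non-trivial rank one Artin sheaf on $\A^1$. If $M_c(\A^1,N)$ has
one-dimensional realization, then $M_c(\A^1,N)\simeq\bS$.
\end{lem}

\begin{proof}
The order of $N$ is a power $p^r$. Consider the Jacobian of the cyclic cover
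defined by $N$. Let $A$ be its abelian subvariety on which the covering group
acts through faithful characters. These characters all have the same conductor,
so each occurs once in $H^1(A)$.

The field $\Q_p(\zeta_{p^r})$ therefore has degree $2\dim A$, and it acts on
the $p$-divisible group of $A$ up to isogeny. The height of each isoclinic part
is a multiple of this degree, so there is only one slope. Thus $A$ is
supersingular, and it is isogenous to a power of $E_0$ by
\cite[Theorem 4.2]{O}. Hence $M_c(\A^1,N)$ is a rank one factor of a sum of
copies of $\bS$. As $\End(\bS)=\Lambda$, it is isomorphic to $\bS$.
\end{proof}

If $p$ is odd and $\rho$ is the quadratic character, then
$g(\rho)\simeq M_c(\A^1,\sL_\psi(t^2))$ by the projection formula and Lemma
\ref{vanish} (i). So Lemma \ref{ss} gives
\begin{equation}\label{quad}
\gamma(\rho)\simeq\Lambda .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{s5}

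In this section $k$ is algebraically closed. If $V$ is trivial of rank one,
both sides of the theorem are $\bL^{\ot(g-1)}$.

\subsection{Reduction to the case of rank one}

Assume the theorem in rank one. We write the group $\Pic(\Chow(k))$ of
isomorphism classes of invertible motives multiplicatively.

\begin{lem}\label{dist}
For every tame character $\chi$ and every integer $e\ge1$, we have
$\gamma(\chi)=\prod_{\beta^e=\chi}\gamma(\beta)$.
\end{lem}

\begin{proof}
It suffices to treat the cases $e=p$ and $p\nmid e$. The map $t\mapsto t^p$ is
a universal homeomorphism of $\Gm$. It pulls $\sL_\beta\ot\sL_\psi$ back to
$\sL_{\beta^p}\ot\sL_\psi$. Hence $\gamma(\beta^p)=\gamma(\beta)$, which is the
first case.

Let $p\nmid e$. The theorem for $\sL_\rho(t)$ on $\PP^1$ gives
$\gamma(\rho)\gamma(\rho^{-1})=1$ for every $\rho$. Together with \eqref{quad},
this gives $\prod_{\rho^e=1}\gamma(\rho)=1$. The direct image of
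$\sL_\alpha(x^e-1)$ under $t=x^e$ is
$\bigoplus_{\rho^e=1}\sL_\rho(t)\ot\sL_\alpha(t-1)$. Apply the theorem to both
sides of \eqref{glob-ind}. The powers of $\bS$ cancel, and we get
\[
\gamma(\alpha)^e\,\gamma(\alpha^{-e})
=\prod_{\rho^e=1}\gamma(\rho)\,\gamma(\alpha)\,\gamma(\rho^{-1}\alpha^{-1}).
\]
Choose $\alpha$ with $\alpha^{-e}=\chi$.
\end{proof}

\begin{lem}\label{loc-ind}
For a finite separable extension $L/K$ of local fields over $k$, we have
$\gamma(\Ind_{L/K}W)=\gamma(W)$.
\end{lem}

\begin{proof}
Put $e=[L:K]$. A tame character $\beta$ of $G_K$ restricts to $\beta^e$ on
$G_L$. So the multiplicity of $\beta$ in $\Ind W$ equals that of $\beta^e$ in
$W$. Apply Lemma \ref{dist}.
\end{proof}

For a cover $C_1\to C$, we have $(\Ind W)_x=\bigoplus_{y\mid x}\Ind W_y$. By
\eqref{glob-ind} and Lemma \ref{loc-ind}, both sides of Theorem \ref{thm1} are
unchanged by induction. They are also multiplicative in $V$. Brauer's theorem
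now reduces the general case to rank one.

\subsection{Proof of the case of rank one}

We follow the geometry of \cite{D2}. Let $\chi\ne1$ be a character. If it is
ramified, let $\fm=\sum a_x[x]$ be its conductor. Otherwise, let $\fm=[x_0]$
for some point $x_0$. Put
\[
U=C\setminus\fm,\qquad n=2g-2+\deg\fm .
\]
Let $J^n_\fm$ classify pairs $(L,\alpha)$, where $L$ is a line bundle of degree
$n$ and $\alpha$ generates $L|_\fm$. It is a torsor under the generalized
Jacobian $J_\fm$. Each group $R_x=(\sO_x/\fm_x^{a_x})^*$, for $x\in\fm$, acts
on it by multiplication on $\alpha$. Consider the Abel--Jacobi map
\[
\pi\colon\Sym^nU\to J^n_\fm;\qquad Z\mapsto(\sO(Z),1).
\]
Let $\chi^{(n)}$ be the rank one sheaf on $\Sym^nU$ to which
$\chi^{\boxtimes n}$ descends.

We use geometric class field theory in the following form \cite{S1}, \cite{S3}.
There is a non-trivial character sheaf $\sL$ on $J_\fm$ whose translate to
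$J^n_\fm$, again written $\sL$, satisfies $\pi^*\sL\simeq\chi^{(n)}$. If $\chi$
is ramified, the pull-back $\sL_x$ of $\sL$ to $R_x$ is $\sL_{\chi_x}$ when
$a_x=1$, and is non-trivial on $1+\fm_x^{a_x-1}\simeq\Ga$ when $a_x\ge2$. (For
$\chi=\sL_\beta(u)$, the sign in the tame case is given by Weil's reciprocity
law $u(\operatorname{div}f)=f(\operatorname{div}u)$.)

Let $\Phi\subset J^n_\fm$ be the locus where $L\simeq\Omega^1(\fm)$. If $T_x$
denotes the $R_x$-torsor of polar parts of $1$-forms of exact order $a_x$ at
$x$, then
\[
\Phi=T/\Gm,\qquad T=\prod_{x\in\fm}T_x .
\]
Let $\res\colon T\to\A^1$ be the sum of the residues, and $\Phi_0\subset\Phi$
its zero locus.

The fibre of $\pi$ at $(L,\alpha)$ consists of the sections of $L$ restricting
to $\alpha$. Outside $\Phi$ we have $H^1(L(-\fm))=0$, so $\pi$ is there an
affine bundle of rank $g-1$. (For $g=0$ this locus is empty.) Over $\Phi$ we
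use the exact sequence
\[
0\to H^0(\Omega^1)\to H^0(\Omega^1(\fm))\to H^0(\Omega^1(\fm)|_\fm)
\xrightarrow{\ \res\ }k\to0 .
\]
It shows that $\pi^{-1}(\Phi)$ is an affine bundle of rank $g$ over $\Phi_0$.
We obtain a distinguished triangle
\begin{equation}\label{tri}
M_c(J^n_\fm\setminus\Phi,\sL)\ot\bL^{\ot(g-1)}\to M_c(\Sym^nU,\chi^{(n)})
\to M_c(\Phi_0,\sL)\ot\bL^{\ot g}\xrightarrow{+1}.
\end{equation}
Also, the K\"unneth formula and passage to the quotient give
\begin{equation}\label{sym}
M_c(\Sym^mY,\chi^{(m)})\simeq\Sym^mM_c(Y,\chi)
\end{equation}
for any $m$ and any open $Y\subset C$ on which $\chi$ is unramified.

\begin{ppn}\label{unr}
If $\chi$ is unramified, then $\sE(C,\chi)\simeq\bL^{\ot(g-1)}$.
\end{ppn}

\begin{proof}
Here $b_1=n-1$, the group $J_\fm$ is the Jacobian, $\Phi$ is a point and
$\Phi_0$ is empty. Lemma \ref{vanish} (i) gives
$M_c(J^n_\fm\setminus\Phi,\sL)\simeq\Lambda[-1]$. So the middle term of
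\eqref{tri} is $\bL^{\ot(g-1)}[-1]$.

On the other hand, the complement of $\Sym^nU$ in $\Sym^nC$ is a copy of
$\Sym^{n-1}C$. By \eqref{clean} and \eqref{sym}, the motive of $\Sym^nC$ with
coefficients in $\chi^{(n)}$ is $\Sym^nh^1(C,\chi)=0$, and that of
$\Sym^{n-1}C$ is $\sE(C,\chi)$. So the middle term is also $\sE(C,\chi)[-1]$.
\end{proof}

\begin{ppn}\label{ram}
Suppose that $\chi$ is ramified, and put
$M_x=M_c(T_x,\sL_x\ot\sL_\psi(\res))$ for $x\in\fm$.
\begin{enumerate}
\item[(i)] We have
$\sE(C,\chi)\simeq\bL^{\ot(g-1)}\ot\bigotimes_{x\in\fm}M_x$.
\item[(ii)] If $a_x=1$, then $M_x\simeq g(\chi_x)$. If $a_x\ge2$, then
$M_x\simeq\bS^{\ot a_x}$.
\end{enumerate}
\end{ppn}

\begin{proof}
(i) Now $b_1=n$ by the Grothendieck--Ogg--Shafarevich formula. By \eqref{clean}
and \eqref{sym}, the middle term of \eqref{tri} is $\sE(C,\chi)$.

Choose $x\in\fm$, and put $H=R_x$ if $a_x=1$ and $H=1+\fm_x^{a_x-1}$ otherwise.
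The sheaf $\sL$ is non-trivial on $H$. In particular $\deg\fm\ge2$, and $H$
embeds in $(\prod_yR_y)/\Gm\subset J_\fm$. It preserves $\Phi$ and its
complement, so Lemma \ref{vanish} (ii) gives
\[
M_c(J^n_\fm\setminus\Phi,\sL)=M_c(\Phi,\sL)=0 .
\]
Therefore $\sE(C,\chi)\simeq M_c(\Phi_0,\sL)\ot\bL^{\ot g}$.

Let $\ol T\to\Phi$ be the line bundle obtained from $T$ by adding the zero
section. The function $\res$ extends to a linear form on it. The zero section
contributes $M_c(\Phi,\sL)=0$, so Lemma \ref{vanish} (iii) gives
\[
M_c(T,\sL\ot\sL_\psi(\res))\simeq M_c(\ol T,\sL\ot\sL_\psi(\res))
\simeq M_c(\Phi_0,\sL)\ot\bL .
\]
The left hand side is $\bigotimes_xM_x$ by the K\"unneth formula.

(ii) The case $a_x=1$ is the definition of $g(\chi_x)$. Let $a=a_x\ge2$, and
put $b=\lceil a/2\rceil$ and $b'=\lfloor a/2\rfloor$. The subgroup
$R'=1+\fm_x^b$ of $R_x$ is the vector group $\fm_x^b/\fm_x^a$, of dimension
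$b'$. Every character sheaf on a vector group is $\sL_\psi$ of a linear form
\cite[\S8]{S2}. Hence
\[
\sL_x|_{R'}\simeq\sL_\psi(-\res(y\eta))\qquad(1+y\in R')
\]
for a $1$-form $\eta$. Since $\sL_x$ is non-trivial on $1+\fm_x^{a-1}$, the
pole of $\eta$ has exact order $a$.

Truncation of polar parts gives a section $\sigma$ of $T_x\to T_x/R'$. Write
the points of $T_x$ as $\sigma\cdot(1+y)$. Our sheaf then takes the form
\[
N\ot\sL_\psi\bigl(\res(y(\sigma-\eta))\bigr),
\]
where $N$ is a rank one Artin sheaf on $T_x/R'$. The linear form in $y$ is zero
precisely when $\sigma-\eta$ has a pole of order at most $b$. This condition
fixes $b'$ of the $b$ coordinates of $T_x/R'$. So Lemma \ref{vanish} (iii)
gives
\[
M_x\simeq\bL^{\ot b'}\ot M_c(\A^{b-b'},N).
\]
This proves the assertion for even $a$.

Let $a$ be odd. Every $M_y$ is invertible by (i), so its realization is a line
placed in a single degree. That degree is $a_y$, unless $a_y\ge3$ is odd and
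the corresponding $N$ is trivial on $\A^1$, in which case it is $a_y+1$. By
(i), the degrees add up to $n-2(g-1)=\sum_ya_y$. Thus the exception does not
occur, and Lemma \ref{ss} gives $M_c(\A^1,N)\simeq\bS$.
\end{proof}

In both cases of Proposition \ref{ram} (ii) we have
$M_x\simeq\bS^{\ot a_x}\ot\gamma(\chi_x)$, since $\gamma$ is trivial on a wild
character. Propositions \ref{unr} and \ref{ram} therefore prove the case of
rank one, and Theorem \ref{thm1} follows. \qed

\section{Frobenius traces and local motives}\label{s6}

Let $k$ again be any perfect field of characteristic $p$. A finite collection
of varieties, morphisms, cycles and differential forms over $k$ can be spread
out over an integral smooth $\F_p$-scheme $B$ with $\F_p(B)\subset k$. We say
that a statement holds \emph{for almost all $s$} if it holds at every closed
point $s$ of some such $B$. This is preserved when $B$ is replaced by a model
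dominating it.

After shrinking $B$, the realization of an invertible motive $M$ is a lisse
sheaf of rank one on $B$, placed in some degree $w$. Let $\langle M\rangle_s$
be $(-1)^w$ times its Frobenius eigenvalue at $s$. This is multiplicative in
$M$. By spreading out the cover $C'$ with its group action, we get
\begin{equation}\label{glob-sp}
\langle\sE(C,V)\rangle_s=\e(C_s,V_s)\quad\text{for almost all }s .
\end{equation}

Our local fields are henselian, so a triple $(K,V,\omega)$ comes from a curve
with a closed point $x$, a Galois cover and a rational $1$-form. Any two such
presentations agree on a common \'etale neighbourhood. The point $x$ spreads
out to a finite \'etale scheme over $B$. We write $\e(V_s,\omega_s)$ for the
product of the local constants at its points above $s$. For a character $\eta$
of $G_K$ and $a\in K^*$, we define $\eta_s(a_s)$ as a product in the same way.
Orders of functions and forms are preserved for almost all $s$. So are
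conductors, by generic flatness of the fixed point schemes on the cover.

\begin{ppn}\label{transfer}
Let $M,M'\in\Chow(k)$ be invertible. If $M_{\ol k}\simeq M'_{\ol k}$ and
$\langle M\rangle_s=\langle M'\rangle_s$ for almost all $s$, then $M\simeq M'$.
\end{ppn}

\begin{proof}
By Lemma \ref{artin}, $M'\ot M^{-1}$ is the motive of a character of $G_k$.
This character is the restriction of the character of $\pi_1(B)$ given by the
realization. The latter is trivial on all Frobenius elements, hence trivial by
Chebotarev's theorem.
\end{proof}

We shall use the Katz--Gabber theorem \cite[Theorem 1.4.1]{K1}: over any field,
an Artin representation of the local field of $\PP^1$ at $0$ extends to an
Artin representation of $\pi_1(\Gm)$ which is tame at $\infty$.

\begin{lem}\label{symbol}
Let $K$ be a local field over $k$, $\eta$ a character of $G_K$ of finite order,
and $a\in K^*$. There is an Artin motive $[\eta,a]$ of rank one over $k$ such
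that $\langle[\eta,a]\rangle_s=\eta_s(a_s)$ for almost all $s$.
\end{lem}

\begin{proof}
Let $k'$ be the residue field. A uniformizer $t$ identifies $K$ with the local
field of $\PP^1_{k'}$ at $0$. Extend $\eta$ to a character $\tilde\eta$ on
$\mathbb{G}_{m,k'}$ which is tame at $\infty$. Choose $a'\in k'(t)^*$ with
$a'(\infty)=1$ and with $v_0(a'/a-1)$ larger than the conductor of $\eta$. For
almost all $s$, Artin reciprocity gives
\[
\eta_s(a_s)=\prod_z\tilde\eta_s(\mathrm{Fr}_z)^{-v_z(a'_s)},
\]
where $z$ runs over the closed points of the specialization of
$\mathbb{G}_{m,k'}$.

For a closed point $x\in\mathbb{G}_{m,k'}$, let $\eta_x$ be the composite of
the transfer $G_k\to G_{k(x)}^{\mathrm{ab}}$ with $\tilde\eta|_x$. Its value on
$\mathrm{Fr}_s$ is the product of $\tilde\eta_s(\mathrm{Fr}_z)$ over the
specializations $z$ of $x$. So we may take the motive of the character
$\prod_x\eta_x^{-v_x(a')}$.
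\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Uniqueness is Proposition \ref{transfer}. For existence, let $k'$ be the
residue field of $K$ and $t$ a uniformizer, and write $\omega=a\,dt$. Then $K$
is an unramified extension of the local field $K_0$ of $\PP^1_k$ at $0$. Let
$W$ be an extension of $\Ind_{K/K_0}V$ to $\mathbb{G}_{m,k}$ which is tame at
$\infty$. With $c$ as in Lemma \ref{KG}, define
\begin{equation}\label{def}
\sE(V,\omega)=\sE(\PP^1,W\ot\sL_\psi(t))\ot[\det W_\infty,c]^{-1}
\ot[\det V,a]\ot\bL^{\ot[k':k]v(a)\rk V}.
\end{equation}

We check (b). By \eqref{glob-sp} and Lemmas \ref{KG} and \ref{symbol}, the
product of the first two factors has trace $\e((\Ind V)_s,dt)$. Now $\Ind1$ is
unramified and $v(dt)=0$. So \eqref{IF}, applied to $V-(\rk V)\cdot1$, shows
that this trace is $\e(V_s,dt)$. By \eqref{scale}, the last two factors change
it into $\e(V_s,\omega_s)$.

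We check (a). Over $\ol k$, the two Artin motives are trivial, and the
representation of $W\ot\sL_\psi(t)$ at $0$ is $\bigoplus_iV_i$. At $\infty$ all
its slopes are $1$. So it contains no tame character there, and its conductor
there is $2\rk W$. The Grothendieck--Ogg--Shafarevich formula gives
\[
b_1-b_0-b_2=-2\rk W+\sum_ia(V_i)+2\rk W=\sum_ia(V_i).
\]
Hence (a) follows from Theorem \ref{thm1}.

By uniqueness, $\sE(V,\omega)\simeq\Lambda$ if $V$ is unramified and
$v(\omega)=0$. Thus the product in (iii) is finite. In each of (i)--(iii), the
two sides have the same trace for almost all $s$. This follows from (b),
\eqref{glob-sp} and the classical formulas. By Proposition \ref{transfer}, it
remains to compare the two sides over $\ol k$.

For (i) this is clear from (a). For (ii), use Lemma \ref{loc-ind} and the fact
that, over $\ol k$, induction preserves the conductor of a virtual
representation of rank zero. For (iii), use Theorem \ref{thm1} and the equality
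\[
2(1-g)\rk V+\sum_{x\in C(\ol k)}\bigl(a(V_x)+2v_x(\omega)\rk V\bigr)
=(2g-2)\rk V+\sum_{x\in C(\ol k)}a(V_x),
\]
whose right hand side is $b_1-b_0-b_2$.
\end{proof}

\section{The Tate conjecture for Artin--Schreier curves}\label{s7}

We use the notation of Theorem \ref{thm3}, and assume that $p$ is odd. Put
$U=C\setminus D$. For $a\in\F_q^*$, the function $z=\sum_{p^i<q}(ay)^{p^i}$ on
$X$ satisfies $z^p-z=af$. Over $\ol F$ we therefore have
\[
h^1(X)=h^1(C)\oplus\bigoplus_{a\in\F_q^*}N_a,\qquad N_a=h^1(C,\sL_\psi(af)).
\]
Let $H_a$ be the realization of $N_a$. Its dimension is
$n=2g-2+\deg D+\deg D_{\mathrm{red}}\ge2$, and $H_{-a}$ is its dual up to a
Tate twist. All the ramification of $\sL_\psi(af)$ is wild, so Theorem
\ref{thm1} gives
\begin{equation}\label{detAS}
\det N_a\simeq\bS^{\ot n}.
\end{equation}

\subsection{Monodromy}

Let $P$ be the affine space $H^0(C,\sO(D))$. On a dense open subset $P^\circ$,
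each $H_a$ extends to a lisse sheaf $\sF_a$, pure of weight one. For a finite
extension $\kappa'/\kappa$ and $u\in P^\circ(\kappa')$, its Frobenius trace at
$u$ is $-S(au)$, where
\[
S(u)=\sum_{x\in U(\kappa')}\psi(\Tr_{\kappa'/\F_p}u(x)).
\]
Write $\End\sF_a=\ol\Q_\ell\oplus\Ad\sF_a$.

\begin{lem}\label{moment}
Each $\Ad\sF_a$ is geometrically irreducible. If $b\ne\pm a$, then $\Ad\sF_a$
and $\Ad\sF_b$ are not geometrically isomorphic.
\end{lem}

\begin{proof}
Put $Q=|\kappa'|$. By orthogonality of characters, the average of
$|S(au)S(bu)|^2$ over $P(\kappa')$ is the number of $(x_i)\in U(\kappa')^4$
such that
\[
a(u(x_1)-u(x_2))+b(u(x_3)-u(x_4))=0\quad\text{for all }u\in P(\kappa').
\]
Since $\deg D\ge2g+3$, evaluations at any four distinct points are linearly
independent. So either $x_1=x_2$ and $x_3=x_4$, or $b=a$ and
$(x_3,x_4)=(x_2,x_1)$, or $b=-a$ and $(x_3,x_4)=(x_1,x_2)$. As $p$ is odd, the
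average is $2Q^2+o(Q^2)$ if $b=a$, and $Q^2+o(Q^2)$ if $b\ne\pm a$.

We show that the points outside $P^\circ$ contribute $O(Q)$. They form a
proportion $O(Q^{-1})$ of $P(\kappa')$. Weil's bound gives $S(au)=O(Q^{1/2})$
unless $au=w^p-w$ for a function $w$ over $\ol\kappa$. Such a $w$ lies in
$H^0(\sO(D'))$, where $D'=\lfloor D/p\rfloor$. The multiplicities of $D$ are
prime to $p$, so $\deg D'<\frac13\deg D$. Hence the exceptional $u$ lie in a
subvariety of codimension at least
\[
(\deg D+1-g)-(\deg D'+1)>\tfrac23\deg D-g\ge2 .
\]
Their contribution to the average is $O(Q^{-3}\cdot Q^4)$, as required.

The sheaf $\End\sF_a\ot\End\sF_b$ is pure of weight zero, with trace
$Q^{-2}|S(au)S(bu)|^2$. By \cite{D3}, it is geometrically semisimple, and the
dimension of its geometric invariants is the upper limit of its average trace
as $Q\to\infty$. So the space of geometric homomorphisms
$\End\sF_a\to\End\sF_b$ has dimension $2$ for $b=a$, and dimension $1$ for
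$b\ne\pm a$. Both assertions follow.
\end{proof}

Choose a set $I$ of representatives for $\F_q^*/\{\pm1\}$. Let
$\Gamma=\prod_{a\in I}\mathrm{SL}(H_a)$ act on $H^1(X)$, dually on the
$H_{-a}$ and trivially on $H^1(C)$. Put $A=\Jac(X)/\operatorname{Im}\Jac(C)$.

\begin{ppn}\label{mono}
Either $A_{\ol F}$ is isogenous to a power of $E_0$, or $\Gamma$ is contained
in the Zariski closure of the image of every open subgroup of $G_F$.
\end{ppn}

\begin{proof}
Let $G_a$ be the Zariski closure of the geometric monodromy in
$\mathrm{PGL}(H_a)$. Its Lie algebra is a geometric subrepresentation of
$\Ad\sF_a$. By Lemma \ref{moment}, $G_a$ is finite or equal to
$\mathrm{PGL}(H_a)$. The same case occurs for all $a$, since $\sF_a$ is
generically the pull-back of $\sF_1$ by $u\mapsto au$.

Suppose that $G_a$ is finite. An element of its centralizer in
$\mathrm{PGL}(H_a)$ acts on $\mathfrak{sl}(H_a)$ as a scalar and as a Lie
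algebra automorphism, so it is trivial. The normalizer of $G_a$ is therefore
finite, and an open subgroup of $G_F$ acts on $H_a$ by scalars. By
\eqref{detAS}, on a smaller open subgroup these scalars are given by the
character of $\bS$. Zarhin's isogeny theorem \cite{Z} then shows that
$A_{\ol F}$ is isogenous to a power of $E_0$.

Suppose that $G_a=\mathrm{PGL}(H_a)$. For distinct $a,b\in I$, the joint
geometric monodromy group in $G_a\times G_b$ is the whole product or the graph
of an isomorphism, by Goursat's lemma. A graph is excluded by Lemma
\ref{moment}. A subgroup of a finite product of perfect groups which surjects
onto every pair of factors is the whole product. So the geometric monodromy
group of $H^1(X)$ surjects onto $\prod_{a\in I}G_a$. The derived group of its
identity component is contained in $\Gamma$ and has the same dimension, so it
equals $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

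For $g\le1$, the hypothesis on $C$ is Spiess' theorem on products of elliptic
curves over finite fields \cite{Sp}. So we assume this hypothesis.

(i) It suffices to show that a class in $H^{2i}(-,\ol\Q_\ell(i))$ fixed by an
open subgroup of $G_F$ is a linear combination of cycle classes over $\ol F$.
The usual statement then follows by descent of coefficients and Galois
averaging; purely inseparable extensions do not change rational Chow groups.

The motives of $X^r$ and $\Jac(X)^r$ are direct factors of sums of motives
\[
N\ot N',\qquad N=N_{a_1}\ot\dots\ot N_{a_w},\qquad
N'=h^1(C)^{\ot j}\ot\bL^{\ot m}.
\]
We claim that there is a morphism
\[
\phi\colon(\bS^{\ot w})^{\oplus e}\to N
\]
over $\ol F$, injective on realizations, such that the image of
$\phi\ot\mathrm{id}_{N'}$ contains all the Tate classes. In the first case of
Proposition \ref{mono}, $N$ is itself a sum of copies of $\bS^{\ot w}$.

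In the second case, Tate classes are $\Gamma$-invariant. By the first
fundamental theorem for $\mathrm{SL}_n$, the $\Gamma$-invariants in the
realization of $N$ are spanned by permutations of tensor products of two kinds
of tensors:
\begin{itemize}
\item the canonical element of $H_a\ot H_{-a}$;
\item a generator of $\bigwedge^nH_a\subset H_a^{\ot n}$, for $a\in\F_q^*$.
\end{itemize}
The first is the image of a morphism $\bS^{\ot2}\simeq\bL\to N_a\ot N_{-a}$
given by the diagonal of $X$. The second is the image of a morphism
$\bS^{\ot n}\to N_a^{\ot n}$, by \eqref{detAS}. Hence the invariants are
spanned by the images of morphisms $\bS^{\ot w}\to N$. Choosing a basis among
these images proves the claim.

The morphism $\phi$ is defined over a finite extension of $F$. So each Tate
class of $N\ot N'$ comes from a unique class of
$(\bS^{\ot w}\ot N')^{\oplus e}$, which is again fixed by an open subgroup.
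This last motive is defined over a finite field, and is built from factors of
products of $E_0$ and $C$. Its Tate classes are algebraic by hypothesis, and so
are their images.

(ii) Let $d=\deg D_{\mathrm{red}}\ge2$, and let $\sigma$ be the $p$-rank of
$C$. By the Deuring--Shafarevich formula, the $p$-rank of $A$ is
$(q-1)(\sigma-1+d)>0$. So we are in the second case of Proposition \ref{mono}.
Also $n\ge3$. Hence every $\Gamma$-invariant class of degree two on $X^r$ is
invariant under $\prod_{a\in I}\mathrm{GL}(H_a)$, and so is every polynomial in
divisor classes. The algebraic line
\[
(\textstyle\bigwedge^nH_a)^{\ot2}\subset H^{2n}(X^{2n})
\]
is not fixed pointwise by this group. \qed

\begin{rmk}
The genericity of $f$ was used only in Proposition \ref{mono}. The proof of (i)
applies to any member of the family with polar divisor $D$, over any finitely
generated field, whose algebraic monodromy group contains $\Gamma$.
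\end{rmk}

\section{Weil numbers}\label{s8}

Let $k$ be the perfection of a finitely generated field of characteristic $p$.
The $\ell$-adic realization defines a homomorphism
\[
\Pic(\Chow(k))\to\Hom(G_k,\ol\Q_\ell^*).
\]
For finite $k$, it is the Frobenius eigenvalue map to the group of Weil numbers
considered in \cite[\S8]{OY}. Let $\mathscr{P}(k)$ be the subgroup generated by
the Artin motives of rank one and all the $\sE(C,V)$. It contains
$\bL=\sE(\PP^1,1)^{-1}$, and hence all the local motives $\sE(V,\omega)$ by
\eqref{def}.

\begin{cor}\label{cor-inj}
Assume the Tate conjecture for abelian varieties over finite fields, as
announced in \cite{OA}. Then the realization is injective on $\mathscr{P}(k)$.
\end{cor}

\begin{proof}
Let $M\in\mathscr{P}(k)$ have trivial realization. By Theorem \ref{thm1}, we
have $M_{\ol k}\simeq N_{\ol k}$, where $N$ is a tensor product of powers of
$\bS$ and of Gauss sum motives, defined over a finite field $\kappa$. This
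isomorphism is defined over a finite extension of $k$, whose constant field is
finite. So the Frobenius eigenvalue of $N$ is a root of unity. After enlarging
$\kappa$, we may assume that it is $1$.

The Tate conjecture gives morphisms $\Lambda\to N$ and $N\to\Lambda$ with
non-zero realizations. Both composites are non-zero scalars, because
$\End(N)=\Lambda$. Hence $M_{\ol k}\simeq\Lambda$. By Lemma \ref{artin}, $M$ is
an Artin motive, and its character is trivial.
\end{proof}

For finite $k$, the corollary is a consequence of \cite{OA} alone, and it
covers Yamamoto's relations raised at the end of \cite{OY}. The contribution of
Theorem \ref{thm1} is to reduce every other $k$ to that case.

Our method stops at Artin coefficients on curves. For a variety of higher
dimension, even the invertibility of the determinant motive is not known in
general. The injectivity of the realization on the whole of $\Pic(\Chow(k))$
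remains open.

\end{document}
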